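\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\compl}[1]{\overline{#1}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\poly}{n^{\Oh(1)}}
\newcommand{\rw}{\operatorname{rw}}
\newcommand{\cw}{\operatorname{cw}}
\newcommand{\nec}{\operatorname{nec}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{open}{Open Problem}

\begin{document}

\title[Vertex partitioning and clique-width: an elementary proof]
{Vertex Partitioning Problems Parameterized by Clique-width: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oum, S\ae{}ther and Vatshelle proved that \textsc{Dominating Set}, and every
other locally checkable vertex subset or partitioning problem (LC-VSP), is
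solvable in time $2^{\Oh(k\log k)}\poly$ on graphs of clique-width $k$, even
when no $k$-expression is supplied. Their proof combines an inductive lemma on
neighbourhood equivalence with two imported algorithms, one of which rests on
submodular function minimization. We give a short proof from first principles.
A single choice of a column basis replaces the induction, and, with ranks taken
modulo a prime $p>n$, row and column operations replace submodular function
minimization. The proof covers the full result, including its version for
$\Q$-rank-width and the bound $(dk+1)^k$ on the number of $d$-neighbour
equivalence classes.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Many \textsf{NP}-hard problems can be solved in time $f(k)\poly$ on $n$-vertex
graphs that have a decomposition of width $k$. If the input is just the graph,
then the function $f$ depends on two things: how good a decomposition we can
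find, and how efficiently we can use it. Clique-width is a parameter for which
the first of these is the bottleneck.

A \emph{$k$-expression} builds a graph with vertex labels from $\{1,\dots,k\}$
by means of four operations:
\begin{itemize}
\item creating a labelled vertex,
\item forming the disjoint union of two labelled graphs,
\item joining all vertices labelled $i$ to all vertices labelled $j$, where
  $i\ne j$,
\item changing every label $i$ into $j$.
\end{itemize}
The least $k$ that suffices to build $G$ is its \emph{clique-width}
$\cw(G)$~\cite{CO00}. With a $k$-expression at hand, \textsc{Dominating Set}
takes time $4^k\poly$~\cite{BLRV10}. However, the expression found by the
approximation algorithm of Oum and Seymour~\cite{OS06} may use exponentially
many labels. Bui-Xuan, Telle and Vatshelle~\cite{BTV13} worked on a rank
decomposition instead, and solved all \emph{locally checkable vertex subset and
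partitioning problems} (LC-VSP problems) in time $2^{\Oh(k^2)}\poly$. When the
parameter is rank-width over the binary field, the quadratic exponent is
optimal under the Exponential Time Hypothesis~\cite{BKN23,LM26}.

Oum, S\ae{}ther and Vatshelle~\cite{OSV14} lowered the runtime for clique-width
to $2^{\Oh(k\log k)}\poly$ by taking ranks over $\Q$. Their bounds have since
been applied to problems with connectivity constraints~\cite{BK21}, but we know
of no other proof of their theorem. We reprove it in full as
Corollary~\ref{cor:main}. We keep their three-step outline and their idea of
counting sums of rows through a basis of the columns, and we simplify the steps
as follows.
\begin{itemize}
\item \emph{Counting.} A cut of rank $k$ has at most $(dk+1)^k$ classes of
  $d$-neighbour equivalence (Theorem~\ref{thm:count}). This is the heart of the
  result. In~\cite{OSV14} it needs a separate lemma, adapted from~\cite{BV13},
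  which builds a small member of each class by induction on $d$. Here nothing
  is built: one basis of the columns with small sums shows at once that a
  smallest member has at most $dk$ vertices.
\item \emph{Decomposing.} A decomposition of width $3k+1$ can be found in time
  $8^k\poly$ (Theorem~\ref{thm:approx}). In~\cite{OSV14} this is imported from
  the theory of symmetric submodular functions~\cite{OS06} and calls a general
  minimization algorithm for such functions. We observe that a prime field with
  more than $n$ elements counts neighbours as well as $\Q$ does. In that field
  entries cannot grow, and it is enough to repeat two matrix operations.
  Submodularity is never used.
\item \emph{Solving.} The dynamic program of~\cite{BTV13}
  (Theorem~\ref{thm:dp}) becomes a single recurrence once its tables are
  indexed by vectors of neighbour counts. No representatives of equivalence
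  classes have to be computed.
\end{itemize}
A reader who grants the two algorithms imported in~\cite{OSV14} needs only
Lemma~\ref{lem:cw} and Section~\ref{sec:main}, read over $\Q$. The remaining
proofs remove those imports, so that the whole argument relies only on basic
linear algebra and Bertrand's postulate.

Section~\ref{sec:framework} contains the definitions and the recurrence.
Section~\ref{sec:width} finds the decomposition, and Section~\ref{sec:main}
counts the classes and deduces the main result. Section~\ref{sec:conclusion}
recalls what remains open.

\section{Framework}\label{sec:framework}

Throughout, $G$ is a simple graph with vertex set $V$ and adjacency matrix $M$,
and $n=\abs{V}\ge 2$. We write $N(v)$ for the neighbourhood of $v$,
$\compl{A}$ for $V\setminus A$, and $M[X,Y]$ for the submatrix with rows $X$ and
columns $Y$.

\subsection{Branch Decompositions}

A \emph{branch decomposition} of $G$ is a rooted binary tree whose nodes are
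subsets of $V$. The root is $V$, the leaves are the singletons, and each inner
node is the disjoint union of its two children. Subdividing an edge of the
customary unrooted tree gives this rooted form, with the same nontrivial cuts
$(A,\compl{A})$.

\subsection{Neighbourhood Equivalence}

Let $d\ge1$ and $A\subseteq V$. Following~\cite{BTV13}, we call
$S,S'\subseteq A$ \emph{$d$-neighbour equivalent} if
\[
 \min\{d,\abs{N(v)\cap S}\}=\min\{d,\abs{N(v)\cap S'}\}
 \quad\text{for all } v\in\compl{A}.
\]
The number of equivalence classes is denoted by $\nec_d(A)$.

\subsection{Locally Checkable Problems}

An \emph{LC-VSP problem}~\cite{TP97} is specified by a $q\times q$ matrix $D$
of finite or co-finite sets of non-negative integers. A colouring
$c\colon V\to\{1,\dots,q\}$ is \emph{valid} if, for every vertex $v$ and colour
$j$, the number of neighbours of $v$ with colour $j$ lies in $D[c(v),j]$. Each
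colour has a price in $\{-1,0,1\}$, paid once per vertex, and we seek a valid
colouring of least cost, if there is one. Zero prices give the partitioning
problems. The case $q=2$ includes the minimum and maximum vertex subset
problems, such as \textsc{Dominating Set} and \textsc{Independent Set}.

Let $d$ be the least positive integer such that each entry of $D$ contains all
or none of the integers $\ge d$. Then validity depends only on the neighbour
counts truncated at $d$.

\begin{theorem}[Bui-Xuan, Telle and Vatshelle~\cite{BTV13}]\label{thm:dp}
Given a branch decomposition with $\nec_d(A)\le K$ and $\nec_d(\compl{A})\le K$
for all nodes $A$, an LC-VSP problem can be solved in time
$K^{3q}(qn)^{\Oh(1)}$.
\end{theorem}

\begin{proof}
For a colouring $c$ of a set $A\subseteq V$ and for $v\in V$, let
$\hat c(v)\in\{0,\dots,d\}^q$ list the numbers of neighbours of $v$ in the
colour classes of $c$, truncated at $d$. The \emph{trace} of $c$ is the
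restriction of $\hat c$ to $\compl{A}$. The set $L(A)$ of all traces has size at
most $\nec_d(A)^q$. For two such functions $x,y$, let $x\oplus y$ be
$\min\{d,x+y\}$, taken entrywise on their common domain. For disjoint $X$ and
$Y$ we have
\[
 L(X\cup Y)=\{x\oplus y: x\in L(X),\ y\in L(Y)\}.
\]
This rule yields $L(A)$ for all nodes $A$ from the leaves up, and then
$L(\compl{A})$ from the root down.

For $g\in L(\compl{A})$ and $h\in L(A)$, let $T_A(g,h)$ be the least cost of a
colouring $c$ of $A$ with trace $h$ such that
$(\hat c\oplus g)(v)_j\in D[c(v),j]$ for all $v\in A$ and all $j$. The value is
$\infty$ if no such colouring exists. The root has only one pair $(g,h)$, and
its value is the answer. At a leaf we try the $q$ colours. If $A$ has children
$A_1$ and $A_2$, then
\[
 T_A(g,h)=\min_{\substack{h_1\in L(A_1),\ h_2\in L(A_2)\\ h_1\oplus h_2=h}}
 \bigl(T_{A_1}(g\oplus h_2,h_1)+T_{A_2}(g\oplus h_1,h_2)\bigr).
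\]
Indeed, suppose the restrictions $c_1,c_2$ of $c$ to $A_1,A_2$ have traces
$h_1,h_2$. Then $c$ has trace $h_1\oplus h_2$, and $\hat c\oplus g$ equals
$\hat c_1\oplus(g\oplus h_2)$ on $A_1$ and $\hat c_2\oplus(g\oplus h_1)$ on
$A_2$. Each node involves at most $K^{3q}$ triples $(g,h_1,h_2)$, and with the
tables stored as tries each triple takes time $(qn)^{\Oh(1)}$. Backtracking
gives an optimal colouring.
\end{proof}

\section{Rank-width Modulo a Prime}\label{sec:width}

For a field $\F$, the \emph{cut-rank} $\rho_\F(A)$ is the rank of
$M[A,\compl{A}]$ over $\F$. Since $M$ is symmetric,
$\rho_\F(A)=\rho_\F(\compl{A})$. The \emph{width} of a branch decomposition over
$\F$ is the largest cut-rank of a node, and the \emph{$\F$-rank-width}
$\rw_\F(G)$ is the smallest possible width~\cite{OS06,KR13}.

From now on $p$ is a prime with $n<p\le 2n$, found by trial division, and $\rho$
stands for $\rho_{\F_p}$.

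\subsection{Comparison with clique-width}

The following is the standard argument of~\cite[Proposition~6.3]{OS06}.

\begin{lemma}\label{lem:cw}
$\rw_{\F_p}(G)\le\rw_\Q(G)\le\cw(G)$.
\end{lemma}

\begin{proof}
A minor that is nonzero modulo $p$ is nonzero, which gives the first inequality.
For the second, the vertex sets of the subexpressions of a $k$-expression form a
branch decomposition. Two vertices that share a label in a subexpression with
vertex set $A$ are treated alike by all later operations, so they have the same
neighbours in $\compl{A}$. Hence $M[A,\compl{A}]$ has at most $k$ distinct rows.
\end{proof}

\subsection{Finding a decomposition}

We first find a cut of minimum rank between two given sets. Over the binary
field, Oum~\cite{Oum08} did this by pivoting along blocking sequences, and the
proof below is a variant of that augmenting-path idea. Its second operation is
local complementation, in the form due to Bouchet~\cite{Bou87} for digraphs and
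to Kant\'e and Rao~\cite{KR13} for general fields.

\begin{lemma}\label{lem:mincut}
Given disjoint $X,Y\subseteq V$, we can find in polynomial time a set $Z$ that
minimizes $\rho(Z)$ subject to $X\subseteq Z$ and $Y\subseteq\compl{Z}$.
\end{lemma}

\begin{proof}
Call $Z$ \emph{feasible} if $X\subseteq Z$ and $Y\subseteq\compl{Z}$. We
maintain a matrix $H$ over $\F_p$, initially $M$, and view its nonzero entries
as the arcs of a digraph on $V$. No submatrix $H[Z,\compl{Z}]$ meets the
diagonal, so we reset the diagonal to zero after each step. While there is a
directed path from $X$ to $Y$, take a shortest one, $v_0v_1\dots v_m$, and do
the following.
\begin{enumerate}
\item If $m=1$, subtract $H[V,v_1]\,H[v_0,V]/H[v_0,v_1]$ from $H$. For feasible
  $Z$, this uses row $v_0$ of $H[Z,\compl{Z}]$ to clear the rest of column $v_1$
  and then erases that row. So the rank of $H[Z,\compl{Z}]$ drops by exactly
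  one.
\item If $m\ge2$, add $H[V,v_1]\,H[v_1,V]$ to $H$. In $H[Z,\compl{Z}]$ this adds
  multiples of row $v_1$ to the other rows if $v_1\in Z$, and multiples of
  column $v_1$ to the other columns if $v_1\notin Z$. So the rank is unchanged.
  A shortest path has no forward chords, so the step creates the arc $v_0v_2$
  and keeps the arcs $v_iv_{i+1}$ for $i\ge2$. Thus $m$ decreases.
\end{enumerate}
Step (1) occurs at most $n$ times, and step (2) fewer than $n$ times in a row.
At the end, the set $Z^*$ of vertices reachable from $X$ is feasible and
$H[Z^*,\compl{Z^*}]=0$. All feasible sets have lost the same amount of rank, so
$Z^*$ minimizes $\rho$.
\end{proof}

We now split $V$ from the top down, following the scheme of Oum and
Seymour~\cite{OS06,Oum08}.

\begin{theorem}\label{thm:approx}
Given $G$ and $k\ge1$, in time $8^k\poly$ we can find a branch decomposition of
width at most $3k+1$ over $\F_p$, or conclude that $\rw_{\F_p}(G)>k$.
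\end{theorem}

\begin{proof}
Starting from $V$, it suffices to split any set $A$ with $\abs{A}\ge2$ and
$\rho(A)\le3k+1$ into two nonempty sets of cut-rank at most $3k+1$. If
$\rho(A)\le3k$, split off any one vertex. Otherwise let $U\subseteq\compl{A}$
index a basis of the columns of $M[A,\compl{A}]$, so that $\abs{U}=3k+1$. Apply
Lemma~\ref{lem:mincut} to each of the at most $2^{3k+1}$ partitions $(X,Y)$ of
$U$ with $\abs{X},\abs{Y}\le2k$.

If $G$ has a decomposition of width at most $k$, then some call returns a set
$Z$ with $\rho(Z)\le k$. Indeed, a minimal node of that decomposition with more
than $k$ vertices of $U$ contains at most $2k$ of them and misses at most $2k$.
So we either obtain such a set $Z$ or conclude that $\rw_{\F_p}(G)>k$.

The complement of $A\cap Z$ is $\compl{A}\cup\compl{Z}$. On the rows $A\cap Z$,
these columns are spanned by the columns in $U\cup\compl{Z}=X\cup\compl{Z}$.
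Hence $\rho(A\cap Z)\le\abs{X}+\rho(Z)\le3k$, and symmetrically
$\rho(A\setminus Z)\le3k$. Neither set equals $A$, because $\rho(A)=3k+1$, so
they form the required split.
\end{proof}

\section{Counting Equivalence Classes and the Algorithmic Consequences}
\label{sec:main}

It remains to bound the number $K$ in Theorem~\ref{thm:dp}. Minimal members of
equivalence classes were already considered in~\cite{BTV09}, where their size is
bounded by extracting a subset greedily. We bound it from the other side of the
cut, by finding at most $k$ vertices of small degree that dominate the member.
For $\F=\Q$ the statement is~\cite[Theorem~4.2]{OSV14}, and the second paragraph
of the proof is the count used there.

\begin{theorem}\label{thm:count}
Let $\F$ be $\Q$ or $\F_p$. If $\rho_\F(A)\le k$, then $\nec_d(A)\le(dk+1)^k$.
\end{theorem}

\begin{proof}
Let $R$ be a smallest member of an equivalence class, and call $v\in\compl{A}$
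\emph{light} if it has at most $d$ neighbours in $R$. Choose a set $B$ of at most
$k$ light vertices whose columns in $M[A,\compl{A}]$ span all light columns.
Every $u\in R$ has a light neighbour, since otherwise $R\setminus\{u\}$ would be
equivalent to $R$. So row $u$ is nonzero in a light column, and therefore in a
column of $B$. Thus $B$ dominates $R$, and $\abs{R}\le d\abs{B}\le dk$.

The vector $(\abs{N(v)\cap R})_{v\in\compl{A}}$ determines the class of $R$, and
it still does so when read in $\F$, since $p>n$. It is a sum of rows of
$M[A,\compl{A}]$, so it is determined by its entries on a fixed basis of the
columns. These are at most $k$ numbers from $\{0,\dots,dk\}$.
\end{proof}

\begin{corollary}[Oum, S\ae{}ther and Vatshelle~\cite{OSV14}]\label{cor:main}
Let $k\ge1$. Every LC-VSP problem can be solved in time
$2^{\Oh(qk\log(dk+1))}\poly$ on graphs of $\Q$-rank-width at most $k$, and in
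particular on graphs of clique-width at most $k$. The implied constants are
absolute, and neither $k$ nor a decomposition needs to be given.
\end{corollary}

\begin{proof}
Run the algorithm of Theorem~\ref{thm:approx} with parameter $1,2,\dots$ until
it returns a decomposition. By Lemma~\ref{lem:cw} this happens at the latest for
the parameter $k$, so it takes time $8^k\poly$ and the width is at most $3k+1$.
By Theorem~\ref{thm:count}, applied to every node and its complement, we may use
Theorem~\ref{thm:dp} with $K=(d(3k+1)+1)^{3k+1}$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The proof asks two things of the field. Theorem~\ref{thm:count} needs it to be
large enough to tell neighbour counts apart, and Lemma~\ref{lem:mincut} needs its
elements to stay short under repeated updates. A prime between $n$ and $2n$
provides both.

We have simplified the proof of the runtime bound, but we have not improved the
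bound. The factor $\log k$ in the exponent comes only from
Theorem~\ref{thm:count}. Oum, S\ae{}ther and Vatshelle asked whether it can be
avoided for \textsc{Independent Set} or \textsc{Dominating Set}. A positive
answer to the following question would remove it for all LC-VSP problems, with
no change to the algorithm.

\begin{open}
For fixed $d$, does $\rho_{\F_p}(A)\le k$ with $p>n$ imply
$\nec_d(A)\le2^{\Oh(k)}\poly$?
\end{open}

\end{document}
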